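\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmx}{Theorem}

\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\Ban}{\mathrm{Ban}_K^{\mathrm{contr}}}
\newcommand{\Banop}{\mathrm{Ban}_K^{\mathrm{contr},\mathrm{op}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\title{\textbf{An Elementary Proof of Tate Acyclicity\\ for Perfectoid Banach Algebras}}
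\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of $\arc_\varpi$-descent for perfectoid Banach algebras, the main theorem of Castano's \emph{A Berkovich Approach to Perfectoid Spaces}. It says that the \v{C}ech complex of a finite family which is jointly surjective on Berkovich spectra is exact and admissible, and almost exact on unit balls. We reduce it to the case of a valuation ring by one computation with Laurent polynomials and Zorn's lemma. No earlier descent or acyclicity theorem is used, and nothing is assumed from the theory of perfectoid spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Affinoid Perfectoid Spaces}

Rigid analytic geometry rests on Tate's theorem that the \v{C}ech complex of a finite cover by affinoid domains is exact \cite{Tate}. Scholze proved the analogous statement for rational covers of affinoid perfectoid spaces \cite{Sch12}, and it later emerged that in the perfectoid setting far more general covers are allowed. Castano \cite{Cas} builds a theory of perfectoid spaces on a version in which the only condition on a cover is surjectivity on Berkovich spectra. Our purpose is to prove this version from first principles.

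We use the definitions of \cite{Cas}. Fix a prime $p$ and a \emph{perfectoid field} $K$. Thus $K$ is a complete non-archimedean field with a nonzero element $\varpi$ such that $|p|\le|\varpi^p|<1$ and Frobenius is surjective on $\cO/\varpi^p$, where $\cO=K_{\le1}$ is the closed unit ball. A Banach $K$-algebra, possibly zero, has a complete submultiplicative non-archimedean norm and a contractive structure map from $K$. These algebras and their contractive homomorphisms form a category $\Ban$, in which pushouts are completed tensor products \cite[\S3.1.1]{BGR}. A Banach $K$-algebra $R$ is \emph{perfectoid} if its norm is power-multiplicative and Frobenius is surjective on $R_{\le1}/\varpi^p$. Bounded homomorphisms into such an algebra are automatically contractive.

We write $\cM(R)$ for $R$ viewed in the opposite category. Its Berkovich spectrum $|\cM(R)|$ is the space of nonzero multiplicative seminorms on $R$ bounded by the norm. A complex of $\cO$-modules is \emph{almost exact} if the maximal ideal of $\cO$ kills its cohomology.

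\begin{defn}[$\arc_\varpi$-covers]
A finite family $\{R\to S_i\}_{i\in I}$ in $\Ban$ is an \emph{$\arc_\varpi$-cover} if each point of $|\cM(R)|$ lifts to some $|\cM(S_i)|$.
\end{defn}

\begin{thmx}[Tate acyclicity -- Section \ref{sec:tate}]\label{main}
Let $\{R\to S_i\}_{i\in I}$ be an $\arc_\varpi$-cover, with $R$ and all $S_i$ perfectoid.
\begin{enumerate}[(1)]
\item The \v{C}ech complex
\begin{equation}\label{cech}
0\to R\to\prod_i S_i\to\prod_{i,j}S_i\cotimes_R S_j\to\cdots
\end{equation}
is exact and admissible. More precisely, for every cocycle $z$ and every real $\lambda>1$ there is a cochain $y$ with $dy=z$ and $|y|\le\lambda|z|$.
\item The complex of closed unit balls in \eqref{cech} is almost exact. So is the complex
\begin{equation}\label{intcech}
0\to R_{\le1}\to\prod_i S_{i,\le1}\to\prod_{i,j}S_{i,\le1}\cotimes_{R_{\le1}}S_{j,\le1}\to\cdots
\end{equation}
of $\varpi$-adically completed tensor products.
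\item $\cM(R)$ is the coequalizer of $\bigsqcup_{i,j}\cM(S_i\cotimes_R S_j)\rightrightarrows\bigsqcup_i\cM(S_i)$ in $\Banop$. The functor $|-|$ to compact Hausdorff spaces preserves this coequalizer.
\end{enumerate}
\end{thmx}

This is \cite[Theorem 1]{Cas}, together with the integral and topological statements given in its footnotes. We know of two earlier routes to it.

The first is algebraic, and is the one taken in \cite[\S3.4]{Cas}. It starts from $v$-descent for perfect schemes, due to Gabber and Bhatt--Scholze \cite[Theorem 4.1]{BS17}. The proof given there uses noetherian approximation, Rydh's structure theorem for $v$-covers, Raynaud--Gruson flattening and the cohomology of proper maps. One then passes to $\arc$-covers by a criterion of Bhatt--Mathew \cite[Theorem 4.1]{BM} (see also \cite[\S4]{He}), and to integral perfectoid rings as in \cite[Proposition 8.10]{BS22}. Castano reaches Banach algebras by way of derived completion and an almost derived category.

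The second is analytic. It was developed for $v$-covers by Scholze \cite[\S8]{Sch17} and Kedlaya--Liu \cite[Theorem 3.5.5]{KL2}, and Ivanov \cite[\S5]{Iva} observed that it adapts to $\arc$-covers. It starts from almost acyclicity for rational covers \cite[Theorem 6.3]{Sch12}, which requires the approximation lemma and the tilting theory of rational subsets. One then passes to a totally disconnected perfectoid space, over which flatness is automatic. Recent arguments of this type appear in \cite[Theorem 3.13]{Sch24} and \cite[Appendix C]{LNRZ}.

Both routes begin with a substantial acyclicity theorem. We replace it by the following observation. Given \emph{any} two elements $f,g$ of a perfect ring $D$, one can force $g$ to divide $f$, or force $f$ to divide $g$, and the two resulting perfect rings fit into a Mayer--Vietoris sequence (Lemma \ref{mv}). To prove this one cuts a Laurent polynomial into two halves. No completion is involved, and $f,g$ need not generate the unit ideal. It follows that a nonzero cohomology class of lowest degree survives one of the two choices. After making such a choice for every pair we arrive at a valuation ring, where the class vanishes by flatness.

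Several ingredients are borrowed. Localizing until the base is a valuation ring and then using flatness is the strategy of \cite{Sch17,BM}. The splitting of Laurent series and the reduction to two-term covers go back to Tate; see also \cite[\S2.4]{KL1}. Our covers are pullbacks of the two charts of the blow-up of the plane. Kelly \cite[\S\S3--4]{Kel} observed that these generate a topology whose reduced local rings are the valuation rings, and Proposition \ref{valuative} is a concrete form of that fact. Untilting by Witt vectors is due to Fontaine and Kedlaya--Liu; see \cite{FF}, \cite[\S3.6]{KL1} and \cite[\S3]{BMS}. We prove the small part of it that we need. Our contribution is that Lemma \ref{mv} alone suffices to reach valuation rings, and hence to prove the whole theorem.

\subsection{Organization}

Section \ref{sec:alg} proves a descent theorem for perfect rings and constructs the untilting functor. Section \ref{sec:berk} checks the hypothesis of that theorem on Berkovich spectra and deduces Theorem \ref{main}. Beyond textbook algebra and the universal property of $\cotimes$, we quote only the facts (W1) and (W2) on Witt vectors and the fact (B) on the Berkovich spectrum. They are stated where they are first needed.

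\section{Commutative Algebra}\label{sec:alg}

All rings are commutative, and a perfect ring is an $\FF_p$-algebra with bijective Frobenius. In Sections \ref{sec:perf}--\ref{sec:desc}, which contain the core of the proof, we fix a perfect ring $A$ and an element $t\in A$. The field $K$ returns in Section \ref{sec:dict}. The letter $\varepsilon$ always denotes an element of $\ZZ[1/p]$ with $0<\varepsilon<1$.

\subsection{Perfect rings}\label{sec:perf}

An $A$-module $M$ is \emph{almost zero} if every $t^\varepsilon$ kills it. Equivalently,
\[
M_!:=\colim\Big(M\xrightarrow{t^{1-1/p}}M\xrightarrow{t^{1/p-1/p^2}}M\to\cdots\Big)
\]
vanishes. The functor $M\mapsto M_!$ is exact and commutes with filtered colimits. A complex is almost exact if its cohomology is almost zero.

If $D$ is a perfect $A$-algebra, its $t$-power torsion is almost zero, because $t^Nx=0$ implies $(t^{N/p^k}x)^{p^k}=0$ for all $k$. We write $\overline D\subset D[1/t]$ for the quotient of $D$ by this torsion. It is a reduced quotient of a perfect ring, so it is perfect.

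The perfection $P_\perf$ of an $\FF_p$-algebra $P$ is its colimit along Frobenius. Perfection commutes with tensor products. In particular, a tensor product of perfect rings over a perfect ring is perfect.

\begin{const}\label{charts}
For a perfect ring $D$ and elements $f,g\in D$, put
\[
D_+=\Big(\frac{D[T]}{(gT-f)}\Big)_\perf,\qquad
D_-=\Big(\frac{D[T^{-1}]}{(g-fT^{-1})}\Big)_\perf,\qquad
D_\pm=\Big(\frac{D[T,T^{-1}]}{(gT-f)}\Big)_\perf .
\]
The formation of these rings commutes with base change to any perfect $D$-algebra.
\end{const}

\begin{lemma}[Mayer--Vietoris]\label{mv}
The sequence $0\to D\to D_+\oplus D_-\to D_\pm\to0$ is exact, where the map to $D_\pm$ is the difference of the two natural maps.
\end{lemma}

\begin{proof}
The maps commute with Frobenius, so exactness in the middle and on the right may be checked before perfection. Surjectivity holds because $D[T,T^{-1}]=D[T]+D[T^{-1}]$. Suppose that $P\in D[T]$ and $Q\in D[T^{-1}]$ satisfy $P-Q=(gT-f)H$. Write $H=H_++T^{-1}H_-$ with $H_+\in D[T]$ and $H_-\in D[T^{-1}]$. Then
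\[
P-(gT-f)H_+=Q+(g-fT^{-1})H_-
\]
lies in $D[T]\cap D[T^{-1}]=D$ and maps to the class of $(P,Q)$.

For injectivity, let $k$ be the residue field of $D$ at a prime; it is perfect. If $g\ne0$ in $k$, then $D\to k$ extends to $D_+$ by $T\mapsto f/g$. Otherwise it extends to $D_-$ by $T^{-1}\mapsto0$. Hence the kernel of $D\to D_+\oplus D_-$ lies in every prime of the reduced ring $D$.
\end{proof}

\subsection{Valuation rings}

We count fields and the zero ring as valuation rings.

\begin{prop}\label{valuative}
Let $F$ be a functor from perfect $A$-algebras to abelian groups which commutes with filtered colimits. Suppose that $F(D)\to F(D_+)\oplus F(D_-)$ is injective for all $D$ and all $f,g\in D$, and that $F$ vanishes on valuation rings. Then $F=0$.
\end{prop}

\begin{proof}
Suppose that $c\in F(D)$ is nonzero. For $\Sigma\subset D\times D$, put
\[
D_\Sigma=\Big(D[T_{f,g}:(f,g)\in\Sigma]\big/\big(gT_{f,g}-f:(f,g)\in\Sigma\big)\Big)_\perf .
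\]
Since $F$ commutes with filtered colimits, Zorn's lemma gives a maximal $\Sigma$ such that $c$ has nonzero image in $F(D_\Sigma)$. Set $D'=D_\Sigma$, and let $f,g\in D$. If neither $(f,g)$ nor $(g,f)$ were in $\Sigma$, then $c$ would vanish over both $D'_+=D_{\Sigma\cup\{(f,g)\}}$ and $D'_-=D_{\Sigma\cup\{(g,f)\}}$, contrary to the injectivity assumption. So one of $f,g$ divides the other in $D'$.

Repeat this construction, and let $V$ be the colimit of $D\to D'\to D''\to\cdots$. The image of $c$ in $F(V)$ is nonzero. The ring $V$ is perfect, and of any two of its elements one divides the other. If $fg=0$ in $V$ and, say, $g$ divides $f$, then $f^2=0$ and so $f=0$. Thus $V$ is a valuation ring with $F(V)\neq0$, a contradiction.
\end{proof}

\subsection{Descent for perfect rings}\label{sec:desc}

For an $A$-algebra $B$, let $C(B/A)$ be the complex $0\to A\to B\to B\otimes_AB\to\cdots$, with $B^{\otimes n}$ in degree $n\ge0$. Its differential is the alternating sum of the maps that insert a factor $1$. If $E$ is a $B$-algebra, then $C(B/A)\otimes_AE$ is contractible, with homotopy
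\[
b_1\otimes\cdots\otimes b_n\otimes e\longmapsto b_2\otimes\cdots\otimes b_n\otimes b_1e .
\]

\begin{thm}\label{descent}
Let $B$ be a perfect $A$-algebra such that, for every perfect $A$-algebra $D$,
\begin{equation}\label{star}
\overline D/t\neq0\quad\Longrightarrow\quad\overline{B\otimes_AD}\,/t\neq0 .\tag{$*$}
\end{equation}
Then $C(B/A)/t$ is almost exact.
\end{thm}

\begin{proof}
Write $C=C(B/A)$. For a perfect $A$-algebra $D$, put $F^n(D)=H^n(C\otimes_AD/t)_!$. These functors commute with filtered colimits. We show that they all vanish; the theorem is the case $D=A$.

\emph{Step 1: $F^n$ vanishes on each perfect valuation ring $V$ over $A$.} This is clear if $t$ is zero or a unit in $V$. Otherwise $\mathfrak p=\bigcap_k t^kV$ is a prime ideal not containing $t$, since its complement is the set of divisors of powers of $t$. Replacing $V$ by $V/\mathfrak p$ does not change $V/t$, so we may assume that every nonzero element of $V$ divides a power of $t$.

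The $B$-algebra $E=\overline{B\otimes_AV}$ is then torsion-free over $V$, hence flat. By \eqref{star}, $t$ is not a unit in $E$. For $H=H^n(C\otimes_AV/t)$, flatness gives
\[
H\otimes_VE=H^n(C\otimes_AE/t)=0 .
\]
Let $J\subset V$ be the annihilator of an element $c\in H$. Tensoring $V/J\hookrightarrow H$ with $E$ shows that $JE=E$. Finitely generated ideals of $V$ are principal, so some $a\in J$ is a unit in $E$. Since $t^\varepsilon$ is not a unit in $E$, it cannot divide $a$ in $V$. Therefore $a$ divides $t^\varepsilon$, and $t^\varepsilon c=0$. Thus $H$ is almost zero.

\emph{Step 2: induction on $n$.} Let $f,g\in D$. Lemma \ref{mv}, applied to each perfect ring $B^{\otimes m}\otimes_AD$, gives an exact sequence of complexes
\[
0\to C\otimes_AD\to(C\otimes_AD_+)\oplus(C\otimes_AD_-)\to C\otimes_AD_\pm\to0 .
\]
Modulo $t$ it remains right exact. The kernel that appears on the left is a quotient of the $t$-torsion of $C\otimes_AD_\pm$, which is almost zero. Applying $(-)_!$ and taking cohomology, we get exact sequences
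\[
F^{n-1}(D_\pm)\to F^n(D)\to F^n(D_+)\oplus F^n(D_-).
\]
If the functor $F^{n-1}$ is zero, then $F^n$ is zero by Step 1 and Proposition \ref{valuative}. The induction starts with $F^{-1}=0$.
\end{proof}

\begin{rem}
The same induction reproves the exactness of $C(B/A)$ for a $v$-cover $A\to B$ of perfect rings \cite[Theorem 4.1]{BS17}. Take $F^n(D)=H^n(C\otimes_AD)$. By the definition of a $v$-cover, each valuation ring $V$ over $A$ has a faithfully flat extension $E$ receiving an $A$-algebra map from $B$, so Step 1 is immediate.
\end{rem}

\subsection{The dictionary}\label{sec:dict}

We now attach Banach algebras to perfect rings. We use the following classical facts; see \cite[Chapter II, \S\S4--6]{Serre} for the first, and \cite[\S2.1]{FF} and \cite[Lemma 3.2(i)]{BMS} for the second.
\begin{enumerate}
\item[(W1)] For a perfect ring $D$, the Witt ring $W(D)$ is $p$-adically complete and $W(D)/p=D$. The Teichm\"uller section $[-]\colon D\to W(D)$ is multiplicative, and each element of $W(D)$ is uniquely of the form $\sum_{i\ge0}[a_i]p^i$.
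\item[(W2)] For a $p$-adically complete ring $P$, the ring $P^\flat=\lim_{x\mapsto x^p}P/p$ is perfect, and reduction is a multiplicative bijection $\lim_{x\mapsto x^p}P\to P^\flat$. We may thus write $x\in P^\flat$ as $(x_0,x_1,\dots)$ with $x_k\in P$. The functor $W$ is left adjoint to $(-)^\flat$, and the counit $\theta\colon W(P^\flat)\to P$ sends $[x]$ to $x_0$.
\end{enumerate}
For any Banach $K$-algebra $Z$, the ring $Z_{\le1}$ is $p$-adically complete, so $Z_{\le1}^\flat$ is defined.

Let $R$ be perfectoid. By iteration, any $x\in R_{\le1}$ can be written as $\sum_{i\ge0}y_i^p\varpi^{pi}$ with $y_i\in R_{\le1}$, and then $x\equiv(\sum_i y_i\varpi^i)^p$ modulo $p$. So Frobenius is surjective on $R_{\le1}/p$, and therefore
\begin{equation}\label{onto}
R_{\le1}^\flat\to R_{\le1}/p\quad\text{is surjective.}
\end{equation}
Taking $R=K$, we see that $\theta\colon W(\cO^\flat)\to\cO$ is surjective modulo $p$, hence surjective. We can also choose $t\in\cO^\flat$ with $\theta([t])\equiv\varpi$ modulo $p$. Since $|p|<|\varpi|$, the element $\theta([t])$ is a unit multiple of $\varpi$, and we may assume that it equals $\varpi$. Setting $\varpi^{1/p^k}=\theta([t^{1/p^k}])$ defines $\varpi^r$ for all $r\in\ZZ[1/p]$. The elements $\varpi^\varepsilon$ generate the maximal ideal of $\cO$. By (W2), each $Z_{\le1}^\flat$ is $t$-torsion-free.

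\begin{const}
Choose $w\in W(\cO^\flat)$ with $\theta(w)=p/\varpi$, and put $\xi=p-[t]w\in\ker\theta$. For a perfect $\cO^\flat$-algebra $D$, let $\Lambda(D)$ be the $[t]$-adic completion of $W(\overline D)/\xi$.
\end{const}

\begin{lemma}\label{lattice}
Let $D$ be a perfect $\cO^\flat$-algebra and $R$ a perfectoid Banach $K$-algebra.
\begin{enumerate}[(1)]
\item $\Lambda(D)$ is $[t]$-adically complete and $[t]$-torsion-free, and $\Lambda(D)/[t]=\overline D/t$.
\item $\theta$ induces a natural isomorphism $\Lambda(R_{\le1}^\flat)\simeq R_{\le1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (W1), $[t]$ is a non-zero divisor in $W(\overline D)$, and its multiples are the sums $\sum[a_i]p^i$ with all $a_i\in t\overline D$. In particular, if $[t]$ divides $py$, then it divides $y$. Now suppose that $[t]x=\xi y$. Then $py=[t](x+wy)$, so $y=[t]z$ for some $z$, and $x=\xi z$. Thus $W(\overline D)/\xi$ is $[t]$-torsion-free. Its reduction modulo $[t]$ is $W(\overline D)/(p,[t])=\overline D/t$. Both properties pass to the completion.

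(2) The map exists because $\theta(\xi)=0$ and $R_{\le1}$ is $\varpi$-adically complete. Both sides are $[t]$-adically complete and $[t]$-torsion-free, so it suffices to show that $R^\flat_{\le1}/t\to R_{\le1}/\varpi$ is bijective. It is surjective by \eqref{onto}. If $x=(x_k)_k$ maps to zero, then $|x_0|\le|\varpi|$. As the norm is power-multiplicative, $|x_k|\le|\varpi^{1/p^k}|$ for all $k$. Hence $x=t\cdot(\varpi^{-1/p^k}x_k)_k$ lies in $tR_{\le1}^\flat$.
\end{proof}

In particular $\Lambda(\cO^\flat)=\cO$. So each $\Lambda(D)$ is an $\cO$-algebra, in which $[t^r]=\varpi^r$ for $r\ge0$.

\begin{const}\label{generic}
Let $P$ be a $\varpi$-adically complete, $\varpi$-torsion-free $\cO$-algebra. As usual (cf.\ \cite[\S2.3]{And}), we make $P[1/\varpi]$ a Banach $K$-algebra with the norm
\[
|z|=\inf\{|\varpi|^r: r\in\ZZ[1/p],\ z\in\varpi^rP\}.
\]
It is immediate from this formula that $P\subset P[1/\varpi]_{\le1}\subset\varpi^{-\varepsilon}P$ for all $\varepsilon$, and that morphisms $P[1/\varpi]\to Z$ in $\Ban$ are the same as $\cO$-algebra maps $P\to Z_{\le1}$. For $P=Z_{\le1}$ we recover $Z$ with its norm, because the numbers $|\varpi|^r$ are dense in $\mathbf R_{>0}$.

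The \emph{untilt} of a perfect $\cO^\flat$-algebra $D$ is the Banach $K$-algebra $D^\sharp=\Lambda(D)[1/\varpi]$.
\end{const}

\begin{prop}[Dictionary]\label{dict}
The functor $D\mapsto D^\sharp$ from perfect $\cO^\flat$-algebras to $\Ban$ has the following properties.
\begin{enumerate}[(1)]
\item $D^\sharp\neq0$ if and only if $\overline D/t\ne0$.
\item $(R_{\le1}^\flat)^\sharp=R$ for perfectoid $R$, naturally in $R$.
\item $(B\otimes_AD)^\sharp=B^\sharp\cotimes_{A^\sharp}D^\sharp$ isometrically, for any maps $B\leftarrow A\to D$ of perfect $\cO^\flat$-algebras.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lattice}. For $Z\in\Ban$ there are natural bijections between sets of algebra homomorphisms
\[
\Hom_{\Ban}(D^\sharp,Z)=\Hom_\cO(\Lambda(D),Z_{\le1})=\Hom_{W(\cO^\flat)}(W(\overline D),Z_{\le1})=\Hom_{\cO^\flat}(D,Z_{\le1}^\flat).
\]
The second holds because $W(\cO^\flat)\to\cO$ is surjective, and $Z_{\le1}$ is $[t]$-adically complete and killed by $\xi$. The third holds by (W2), because $Z^\flat_{\le1}$ is $t$-torsion-free. Thus $(-)^\sharp$ is a left adjoint and preserves pushouts, which is (3).
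\end{proof}

\section{The Berkovich Spectrum}\label{sec:berk}

We keep $t$ and $\varpi$ as in Section \ref{sec:dict}. In Section \ref{sec:fiber} we show that covers are stable under base change, which will give condition \eqref{star}. In Section \ref{sec:tate} we finish the proof. We use one theorem of Berkovich \cite[Theorem 1.2.1]{Ber}:
\begin{enumerate}
\item[(B)] The spectrum of a nonzero Banach ring is a nonempty compact Hausdorff space.
\end{enumerate}
For $x\in|\cM(R)|$, let $\cH(x)$ be the completion of the fraction field of $R/\ker x$ with respect to $x$. The map $R\to\cH(x)$ is contractive.

\subsection{Fiber products}\label{sec:fiber}

The next lemma is well known; we include a direct proof.

\begin{lemma}\label{fiber}
Let $S\leftarrow R\to Z$ be morphisms in $\Ban$. If $y\in|\cM(S)|$ and $z\in|\cM(Z)|$ have the same image $x\in|\cM(R)|$, then some point of $|\cM(S\cotimes_RZ)|$ lies over both $y$ and $z$.
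\end{lemma}

\begin{proof}
The ring $\cH(y)_{\le1}\otimes_{\cH(x)_{\le1}}\cH(z)_{\le1}$ is flat over the valuation ring $\cH(x)_{\le1}$, since both factors are. So it is $\varpi$-torsion-free. It is nonzero modulo $\varpi$, since it surjects onto the tensor product of the residue fields. Let $P$ be its $\varpi$-adic completion. Then $P[1/\varpi]$ is a nonzero Banach $K$-algebra with contractive maps from $\cH(y)$ and $\cH(z)$ which agree on $\cH(x)$. By (B) its spectrum has a point, which we pull back along $S\cotimes_RZ\to P[1/\varpi]$. The result lies over $y$ and $z$, because the only point in the spectrum of a valued field is its absolute value.
\end{proof}

\subsection{Tate acyclicity for Perfectoids}\label{sec:tate}

\begin{proof}[Proof of Theorem \ref{main}]
The product $S=\prod_iS_i$, with the maximum norm, is perfectoid, and $|\cM(S)|\to|\cM(R)|$ is surjective. Completed tensor products distribute isometrically over finite products, so we may replace the family by the single map $R\to S$. Put $A=R_{\le1}^\flat$ and $B=S_{\le1}^\flat$, so that $A^\sharp=R$ and $B^\sharp=S$.

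We first check \eqref{star}, using Proposition \ref{dict}. Let $D$ be a perfect $A$-algebra with $\overline D/t\ne0$. Then $D^\sharp\neq0$, so $|\cM(D^\sharp)|$ has a point by (B). Its image in $|\cM(R)|$ lifts to $|\cM(S)|$. By Lemma \ref{fiber}, the algebra $(B\otimes_AD)^\sharp=S\cotimes_RD^\sharp$ is nonzero, as required. Theorem \ref{descent} now shows that $C(B/A)/t$ is almost exact.

Apply $\Lambda$ to the rings $B^{\otimes n}$ and to the insertion maps between them, and take alternating sums. This gives a complex $L$ of $\varpi$-adically complete, $\varpi$-torsion-free $\cO$-modules $L^n=\Lambda(B^{\otimes n})$. By Proposition \ref{dict}, $L[1/\varpi]$ is isometrically isomorphic to \eqref{cech}. By Lemma \ref{lattice}, the natural map
\begin{equation}\label{compare}
C(B/A)/t\longrightarrow L/\varpi
\end{equation}
is surjective in each degree, and its kernel is the image of the $t$-power torsion, which is almost zero. Hence $L/\varpi$ is almost exact.

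We claim that $L$ is almost exact. Fix $\varepsilon$ and a cocycle $z_0\in L^n$. Choose inductively $y_k\in L^{n-1}$ and $z_{k+1}\in L^n$ with
\[
\varpi^\varepsilon z_k=dy_k+\varpi z_{k+1}.
\]
This is possible because $L/\varpi$ is almost exact, and each $z_{k+1}$ is again a cocycle since $L$ is $\varpi$-torsion-free. The series $y=\sum_{k\ge0}\varpi^{k(1-\varepsilon)}y_k$ converges in $L^{n-1}$, and telescoping gives $dy=\varpi^\varepsilon z_0$. This proves the claim, and the three assertions follow from it.

\emph{Proof of (1).} Let $z\neq0$ be a cocycle in $L^n[1/\varpi]$ and let $\lambda>1$. Choose $r$ and $\varepsilon$ with $z\in\varpi^rL^n$ and $|\varpi|^{r-\varepsilon}\le\lambda|z|$. By the claim, $z=dy$ for some $y\in\varpi^{r-\varepsilon}L^{n-1}$, and then $|y|\le\lambda|z|$. So \eqref{cech} is exact. As $d$ is contractive, the quotient norm on its image equals the subspace norm, so $d$ is admissible.

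\emph{Proof of (2).} The unit ball of $L^n[1/\varpi]$ lies between $L^n$ and $\varpi^{-\varepsilon}L^n$ for every $\varepsilon$, which gives the first statement. The complex \eqref{intcech} is the termwise $\varpi$-adic completion of $N=C(S_{\le1}/R_{\le1})$. Since $L^0=R_{\le1}$ and $L^1=S_{\le1}$, the $n$ coprojections $B\to B^{\otimes n}$ induce ring maps $N^n\to L^n$. They form a map of complexes whose reduction modulo $\varpi$ is \eqref{compare}. Since $L$ is $\varpi$-torsion-free, the snake lemma and induction on $k$ show that each $N/\varpi^k\to L/\varpi^k$ is surjective with almost zero kernel $J_k$. The map from \eqref{intcech} to $L$ has kernel $\lim_kJ_k$, and its cokernel embeds in $\lim^1_kJ_k$. Both are almost zero, so \eqref{intcech} is almost exact.

\emph{Proof of (3).} By (1) in degrees $0$ and $1$, the map $R\to S$ is an isometry onto the closed subalgebra on which the two maps $S\rightrightarrows S\cotimes_RS$ agree. This subalgebra is their equalizer in $\Ban$. Finally, $|\cM(S)|\to|\cM(R)|$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. By Lemma \ref{fiber}, two points of $|\cM(S)|$ have the same image exactly when they are the two projections of a point of $|\cM(S\cotimes_RS)|$. So $|\cM(R)|$ is the coequalizer of $|\cM(S\cotimes_RS)|\rightrightarrows|\cM(S)|$.
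\end{proof}

\end{document}
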